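# A short proof that blowups of locally stably flexible manifolds are subelliptic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliman, Kutzschebauch and Truong proved that the blowup of a locally stably flexible manifold along a smooth centre is algebraically subelliptic. We give a short proof that uses only textbook algebraic geometry. One shear of $X\times\mathbb C^n$, followed by a linear projection, replaces all the theory of automorphisms of flexible varieties in the original argument. The proof also shows that the blowup becomes locally flexible after multiplication by an affine space. Hence the theorem extends to any finite sequence of blowups.

## 1. Introduction

Varieties, maps and bundles are algebraic over $\mathbb C$, and the topology is the Zariski topology. A *manifold* is a smooth irreducible variety. For $h\in\mathcal O(M)$ we write $M_h=\{h\ne0\}$.

A *spray* on a manifold $X$ is a vector bundle $E\to X$ with a morphism $s:E\to X$ such that $s(0_x)=x$. The manifold is *subelliptic* if it has finitely many sprays $(E_j,s_j)$ such that, for every $x$, the spaces $ds_j(T_{0_x}E_{j,x})$ span $T_xX$. Subelliptic manifolds are Oka [F].

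A quasi-affine manifold is *flexible* if every tangent space is spanned by velocity vectors of $\mathbb G_a$-actions. (Section 6 treats the alternative definition by transitivity.) If $X$ is flexible, then so is $X\times\mathbb C^N$. A manifold is *locally stably flexible* if it is covered by finitely many quasi-affine open sets $X_i$ such that all $X_i\times\mathbb C^N$ are flexible for some $N$.

**Theorem A** (Kaliman–Kutzschebauch–Truong [KKT]). *Let $X$ be a locally stably flexible manifold. Let $Z\subsetneq X$ be a smooth closed subvariety, not necessarily connected or equidimensional. Then the blowup of $X$ along $Z$ is subelliptic.*

### Previous work

Gromov [G] treated point blowups of manifolds covered by affine spaces. Lárusson and Truong [LT] allowed arbitrary smooth centres, in such manifolds and in their complements of subsets of codimension at least two.

The only proof of Theorem A that I know is the one in [KKT]. Its core is a general-position theorem for partial quotients of $\mathbb G_a$-actions. That theorem rests on jet interpolation by automorphisms [AFKKZ] and on the analysis of families of automorphisms at infinity in [FKZ]. Affine modifications and a notion of $k$-flexibility then produce the sprays.

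Kaliman and Zaidenberg [KZ] later showed that subellipticity is equivalent to ellipticity, meaning that a single spray suffices. Ellipticity is also known for complete uniformly rational manifolds [AKZ] and for complete retract rational manifolds [R]. These last results do not cover Theorem A, which assumes neither completeness nor any form of rationality.

### What is new

Call a point $x$ of a manifold $X$ *good* if, for some $N\ge0$ and $a\in\mathbb C^N$, the point $(x,a)$ has a flexible open neighbourhood in $X\times\mathbb C^N$. Every point of a locally stably flexible manifold is good. So Theorem A follows from the next statement.

**Theorem B.** *Let $X$ be a manifold all of whose points are good. Then:*

1. *$X$ is subelliptic.*
2. *All points of the blowup of $X$ along a smooth closed subvariety $Z\subsetneq X$ are good.*

*In particular, any finite sequence of blowups with smooth centres, starting from a locally stably flexible manifold, yields a subelliptic manifold.*

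Part (1) is a standard consequence of Gromov's localization argument. Part (2) and the statement about iterated blowups appear to be new. Kusakabe [K] notes that blowups of locally flexible manifolds are not known to be locally flexible. Part (2) proves a stable version of this, and is a variant of question Q2 in [KKT]. We do not settle whether blowups preserve subellipticity in general.

The simplification comes from the following idea. We do not look for an automorphism of $X$ that puts $Z$ in general position. Instead, we place a whole family of translates of $Z$ in $X\times\mathbb C^n$. This moves any prescribed point of $X$ into a *general* fibre of $X\times\mathbb C^n\to X$, where a dimension count controls the behaviour at infinity (Lemma 3). No result of [KKT], [LT], [AFKKZ] or [FKZ] is used.

The other ideas are classical:

- Lemma 1 is Gromov's [G, 3.5.B].
- Avoiding a set of codimension two by linear projection is also his [G, 0.5.B].
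- The link between cylinders and $\mathbb G_a$-actions is well known; see [KPZ].
- Writing a centre as a graph over a hypersurface goes back to [G, 3.5.E] and [BHSV], and is used in [LT] and [KKT].
- Multiplying by an affine space and then descending the sprays is used in [KKT].

## 2. Sprays and cylinders

This section is standard. We include the proofs for completeness.

**Lemma 1** (Gromov). *Let $U$ be open in a manifold $M$ and let $0\neq h\in\mathcal O(U)$. Let $\sigma:U_h\times\mathbb C\to M$ be a morphism with $\sigma(y,0)=y$. Then, for all large $m$, the map $(y,\lambda)\mapsto\sigma(y,h(y)^m\lambda)$ extends to a morphism $U\times\mathbb C\to M$.*

*Proof.* Extensions are unique, so we may assume that $U$ is affine. Let $z_1,\dots,z_r$ generate the algebra $R=\mathcal O(U)$. The closed set $\sigma^{-1}(M\setminus U)$ misses $\{\lambda=0\}$, so some $G\in1+\lambda R_h[\lambda]$ vanishes on it. On $\{G\neq0\}$ we can write
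$$z_i\circ\sigma=z_i+\lambda F_i/G^l,\qquad F_i\in R_h[\lambda].$$
Substitute $h^m\lambda$ for $\lambda$, with $m$ large. Then $G$ becomes an element of $1+hR[\lambda]$, and each $\lambda F_i$ becomes an element of $R[\lambda]$. The formulas now define a morphism to $U$ on a neighbourhood of $\{h=0\}\times\mathbb C$. This gives the extension. ∎

**Proof of Theorem B(1).** Let $x\in X$, and let $F\subset X\times\mathbb C^N$ be a flexible neighbourhood of $(x,a)$. Choose an affine neighbourhood $V$ of $x$ with $V\times\{a\}\subset F$. Each $\mathbb G_a$-action $g$ on $F$ gives a morphism
$$\sigma:V\times\mathbb C\to X,\qquad \sigma(y,\lambda)=\operatorname{pr}_X g_\lambda(y,a),$$
with $\sigma(y,0)=y$. Finitely many of the vectors $\partial_\lambda\sigma(x,0)$ span $T_xX$.

Since $V$ is affine and $X$ is smooth, $X\setminus V$ is the support of an effective Cartier divisor $D$. The natural map of line bundles $\mathcal O(-mD)\to X\times\mathbb C$ is an isomorphism over $V$. Locally it is multiplication by $h^m$, where $h$ is an equation of $D$. By Lemma 1, for large $m$ its composite with $\sigma$ extends to a spray $\mathcal O(-mD)\to X$.

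We obtain finitely many sprays that span the tangent space at $x$, hence at all points of a neighbourhood of $x$. Finitely many such neighbourhoods cover $X$. ∎

A *cylinder* in a manifold $M$ is an affine open subset of the form $M_h$, together with an isomorphism $M_h\cong U'\times\mathbb C$. Its *direction* at one of its points is the tangent line to the factor $\mathbb C$. We say that $M$ *has enough cylinders* if it is quasi-affine and every tangent space is spanned by directions of cylinders.

**Lemma 2.** *A manifold with enough cylinders is flexible.*

*Proof.* Let $\sigma$ be the translation action on a cylinder $M_h\cong U'\times\mathbb C$. The function $h$ has no zeros on the orbits, so it is constant on each of them. Hence $\sigma(y,h(y)^m\lambda)$ is again a $\mathbb G_a$-action on $M_h$, and its velocity spans the direction of the cylinder. By Lemma 1 it extends to a morphism $M\times\mathbb C\to M$ for large $m$. The extension is an action because $M_h$ is dense. ∎

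## 3. The shear

Let $X$ be a flexible manifold of dimension $n$, and let $x\in X$. Let $1\le k<n$, and let $Z\subset X$ be a closed subset of codimension at least $k+1$.

Choose $\mathbb G_a$-actions $g^1,\dots,g^n$ whose velocities at $x$ form a basis of $T_xX$. For $t\in\mathbb C^n$ put $g_t=g^1_{t_1}\circ\dots\circ g^n_{t_n}$. Define an automorphism $\Phi$ and a closed subset $W$ of $X\times\mathbb C^n$ by
$$\Phi(y,t)=(g_t(y),t),\qquad W=\Phi(Z\times\mathbb C^n).$$
For a linear subspace $L\subset\mathbb C^n$, let
$$\rho_L:X\times\mathbb C^n\to Q_L:=X\times(\mathbb C^n/L)$$
be the projection.

**Lemma 3.** *There is $a\in\mathbb C^n$ such that the point $p=\Phi(x,a)$ has the following properties.*

(i) *The subspaces $K=d\Phi_{(x,a)}(0\times\mathbb C^n)$ and $0\times\mathbb C^n$ span $T_p(X\times\mathbb C^n)$.*

(ii) *For a general $k$-dimensional subspace $L$, the map $\rho_L|_W$ is finite over a neighbourhood of $q=\rho_L(p)$, and $W\cap\rho_L^{-1}(q)\subset\{p\}$.*

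*Proof.* Let $\overline W$ be the closure of $W$ in $X\times\mathbb P^n$. Its dimension is at most $2n-k-1$. So for $b$ in a dense open subset of $X$, its fibre $\overline W_b\subset\mathbb P^n$ satisfies
$$\dim\overline W_b\le n-k-1.\tag{$*$}$$
The map $\gamma(t)=g_t(x)$ has invertible differential at $0$, so it is dominant. We can therefore choose $a$ such that $d\gamma_a$ is invertible and $b=\gamma(a)$ satisfies $(*)$. Then $p=(b,a)$ and $K=\{(d\gamma_a(\tau),\tau):\tau\in\mathbb C^n\}$. This proves (i).

Project $\overline W_b\setminus\{a\}$ from $a$ to the hyperplane at infinity $\mathbb P^{n-1}$. By $(*)$, a general $\mathbb P(L)\cong\mathbb P^{k-1}$ misses the image. For such $L$,
$$\overline W_b\cap(a+L)\subset\{a\},\qquad \overline W_b\cap\mathbb P(L)=\varnothing .$$
The first relation says that $W\cap\rho_L^{-1}(q)\subset\{p\}$.

By the second relation, the image of $\overline W\cap(X\times\mathbb P(L))$ in $X$ misses $b$. This image is closed; let $B$ be its complement. Linear projection from $\mathbb P(L)$ defines a morphism $\overline W|_B\to B\times\mathbb P^{n-k}$, which is proper because $\overline W|_B$ is proper over $B$. The preimage of $B\times(\mathbb C^n/L)$ is exactly $W|_B$. Thus $\rho_L:W|_B\to B\times(\mathbb C^n/L)$ is proper. It is also affine, hence finite. ∎

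## 4. Two sources of cylinders

**Lemma 4.** *Let $X$ be flexible of dimension $n\ge2$, and let $Z\subset X$ be closed of codimension at least two, possibly empty. Then $M=(X\setminus Z)\times\mathbb C^n$ has enough cylinders.*

*Proof.* We use the fact that the affine open sets of the form $\{h\neq0\}$ are a basis for the topology of a quasi-affine variety.

Fix $x\in X\setminus Z$ and apply Lemma 3 with $k=1$. The set $\Phi(M)$ is the complement of $W$, and it contains $p$. Let $L$ be a general line. Finite maps are closed, so (ii) shows that $q$ is not in the closure of $\rho_L(W)$. Choose an affine neighbourhood $U'=(Q_L)_h$ of $q$ that misses $\rho_L(W)$. Then $\rho_L^{-1}(U')\cong U'\times L$ is a cylinder in $\Phi(M)$, with direction $0\times L$ at $p$. As $L$ varies, these directions span $0\times\mathbb C^n$.

Next choose an affine neighbourhood $X_{h'}$ of $x$ that misses $Z$. Each of the $n$ coordinate directions makes $X_{h'}\times\mathbb C^n$ a cylinder in $M$. The images of these cylinders under $\Phi$ have directions spanning $K$ at $p$.

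By (i), directions of cylinders span $T_p\Phi(M)$. So the same holds in $M$ at $(x,a)$ and, by translation, at every point $(x,t)$. ∎

**Lemma 5.** *Let $M$ have enough cylinders, and let $H\subset M$ be a smooth closed hypersurface. Let $\Gamma\subset M\times\mathbb C^k$ be the graph of a morphism $\varphi:H\to\mathbb C^k$. In the blowup of $M\times\mathbb C^k$ along $\Gamma$, let $A$ be the complement of the strict transform of $H\times\mathbb C^k$. Then $A$ has enough cylinders.*

*Proof.* Let $U\subset M$ be an affine open set on which the ideal of $H$ is generated by one function $f$. Extend $\varphi$ from $H\cap U$ to $U$. Over $U$ the ideal of $\Gamma$ is $(f,y_1-\varphi_1,\dots,y_k-\varphi_k)$, where the $y_i$ are the coordinates of $\mathbb C^k$. The part $A|_U$ of $A$ over $U$ is the standard chart of the blowup in which $f$ generates the pullback of this ideal. Hence
$$A|_U\cong U\times\mathbb C^k,\quad\text{with fibre coordinates } v_i=(y_i-\varphi_i)/f.\tag{$**$}$$
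In particular $A\to M$ is an affine morphism, so $A$ is quasi-affine.

Let $\alpha\in A$ lie over $u\in M$, and let $U=M_h\cong U'\times\mathbb C$ be a cylinder containing $u$. Since $U'$ is smooth, $\operatorname{Pic}(U'\times\mathbb C)=\operatorname{Pic}U'$ [H, II.6.6 and II.6.16]. So we can make the ideal of $H\cap U$ principal by shrinking $U'$ to a principal open subset, keeping $u\in U$. The smaller set is still a cylinder in $M$, because $\mathcal O(M_h)=\mathcal O(M)[1/h]$.

Now $A|_U$ is a principal open subset of $A$, and $A|_U\cong U'\times\mathbb C\times\mathbb C^k$ by $(**)$. It is therefore a cylinder in $k+1$ ways. The last $k$ directions span the kernel of $T_\alpha A\to T_uM$, and the first maps onto the direction of $U$. As $U$ varies, all these directions span $T_\alpha A$. ∎

## 5. Proof of Theorem B(2)

Let $\pi:\tilde X\to X$ be the blowup. The components of $Z$ are disjoint, so we may blow them up one at a time. Blowing up a smooth hypersurface changes nothing. We may thus assume that $Z$ is irreducible, of codimension $k+1\ge2$.

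Let $w\in\tilde X$ and $x=\pi(w)$. To prove that $w$ is good, it suffices to prove that some point $(w,a)$ is good in some open subset of $\tilde X\times\mathbb C^N$. Blowing up commutes with multiplication by $\mathbb C^N$ and with restriction to open sets. Since $x$ is good, we may therefore assume that $X$ is flexible, of dimension $n>k$.

If $x\notin Z$, then $w$ is good by Lemmas 4 and 2. So let $x\in Z$, and take $\Phi$, $W$, $a$ and $p$ from Lemma 3. The variety $W$ is smooth and irreducible, of codimension $k+1$. The automorphism $\Phi$ identifies $\tilde X\times\mathbb C^n$ with the blowup $Y$ of $X\times\mathbb C^n$ along $W$. It sends $(w,a)$ to a point $\tilde p$ over $p$. We must show that $\tilde p$ is good.

**Choosing the projection.** The point $\tilde p$ is a normal line $P/T_pW$, where $P\supset T_pW$ is a subspace of codimension $k$ in $T_p(X\times\mathbb C^n)$. Since $x\in Z$, we have $K\subset T_pW\subset P$. By (i), $P\cap(0\times\mathbb C^n)$ has codimension $k$ in $0\times\mathbb C^n$. So we can choose a $k$-dimensional subspace $L$ that satisfies both (ii) and
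$$P\cap(0\times L)=0.$$
Write $\rho=\rho_L$ and $Q=Q_L$. A linear splitting identifies $X\times\mathbb C^n$ with $Q\times\mathbb C^k$ over $Q$. The manifold $Q\cong X\times\mathbb C^{n-k}$ is flexible, and $d\rho$ maps $P$ isomorphically onto $T_qQ$.

**The centre is a graph outside codimension two.** By (ii) and the injectivity of $d\rho$ on $T_pW$, the scheme-theoretic fibre of $\rho|_W$ over $q$ is the reduced point $p$. Since $\rho|_W$ is finite over a neighbourhood of $q$, Nakayama's lemma shows that $\mathcal O_Q\to\rho_*\mathcal O_W$ is surjective near $q$. Thus $\rho|_W$ is a closed embedding over an open neighbourhood $V$ of $q$.

Let $H$ be the closure of $\rho(W)$ in $Q$. It is an irreducible hypersurface, because $\dim W=\dim Q-1$. It meets $V$, so $S=H\setminus V$ has codimension at least two in $Q$. The part of $W$ over $Q\setminus S$ maps isomorphically onto $H\setminus S=H\cap V$. Hence $H\setminus S$ is smooth, and this part of $W$ is the graph of a morphism $H\setminus S\to\mathbb C^k$.

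**Conclusion.** Let $m=\dim Q$. By Lemma 4, $M=(Q\setminus S)\times\mathbb C^m$ has enough cylinders. Apply Lemma 5 to $M$, the hypersurface $(H\setminus S)\times\mathbb C^m$, and the product of the above graph with $\mathbb C^m$. The resulting manifold $A$ is an open subset of $Y\times\mathbb C^m$. It is flexible by Lemma 2.

Finally, $d\rho(P)=T_qQ\not\subset T_qH$, so the normal line $P/T_pW$ is not tangent to $H\times\mathbb C^k$. This means that $\tilde p$ is not on the strict transform of $H\times\mathbb C^k$. Hence $(\tilde p,0)\in A$, and $\tilde p$ is good. This proves Theorem B, and with it Theorem A. ∎

## 6. The other definition of flexibility

Flexibility is also defined by requiring that the group generated by all $\mathbb G_a$-actions act transitively. The two definitions are known to be equivalent [AFKKZ, FKZ], and both appear in [KKT]. To obtain Theorem A under either one, we need only that transitivity implies our definition. Here is the usual argument.

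Fix $x\in X$, and consider all maps $t\mapsto g^1_{t_1}\circ\dots\circ g^r_{t_r}(x)$, where $r$ is arbitrary and the $g^i$ are $\mathbb G_a$-actions. Choose one for which the closure of the image has maximal dimension. This closure is irreducible, so by maximality it is invariant under every $\mathbb G_a$-action. By transitivity it equals $X$. The chosen map is therefore a submersion at some point. Its partial derivatives there are velocities of conjugates of the $g^i$. So velocities span one tangent space, and by transitivity they span all of them.
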